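\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\dd}{.\,.}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\per}{\mathsf{per}}
\newcommand{\bi}{\mathsf{bi}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\PAL}{\mathrm{PAL}}
\newcommand{\inv}[1]{\overline{#1}}

\title{Minimum Common String Partition\\ in $k^{O(k)}\cdot n$ Time and $O(k)$ Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Minimum Common String Partition problem (MCSP), we ask whether a string of length $n$ can be cut into at most $k$ blocks that, after reordering, spell a second given string. The problem is NP-hard. The best previous bound in terms of $k$, due to Bulteau and Komusiewicz (SODA 2014), is $k^{21k^2}\poly(n)$. We prove the following.
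\begin{enumerate}
\item MCSP can be solved deterministically in $k^{O(k)}\cdot n$ time, using $O(k)$ words of memory on top of the read-only input. The same bounds hold if blocks may be inverted, which shows that signed MCSP is fixed-parameter tractable.
\item Within the same bounds, one can decide whether a string is a concatenation of $k$ palindromes, and whether two strings are at block-interchange distance at most $k$.
\end{enumerate}
For every fixed $k$, all these problems are thus solvable in linear time and constant space.
\end{abstract}

\section{Introduction}
If two strings contain every character equally often, then one of them can be cut into pieces and reassembled into the other. The \emph{Minimum Common String Partition} problem asks for the smallest number of pieces. It arose in comparative genomics as a way of pairing duplicated genes~\cite{CZF05}, and it is closely related to the edit distance with moves~\cite{CM07}. It is NP-hard and APX-hard even if no character occurs more than twice in each string~\cite{GKZ05}. Similar strings need few pieces, so the number of pieces is a natural parameter.

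\paragraph*{Our results.}
We assume that the alphabet comes with an involution $c\mapsto\inv{c}$. The \emph{inverse} $\inv{S}$ of a string $S$ is obtained by reversing $S$ and applying the involution to each character. The involution flips the sign of a gene in the \emph{signed} version of the problem~\cite{CZF05}, and it is the identity if we only want to allow reversed pieces.

\begin{problem}[MCSP, resp.\ MCSP with inversions]\leavevmode\\
\textbf{Input:} Strings $X,Y$ of length $n$ and an integer $k$.\\
\textbf{Output:} A partition of $X$ into at most $k$ blocks such that $Y$ is the concatenation of these blocks in some order (resp.\ in some order, after inverting some of them), if there is one.
\end{problem}

Bulteau and Komusiewicz~\cite{BK14} proved that MCSP is fixed-parameter tractable, with running time $k^{21k^2}\poly(n)$. Their result leaves two questions open: whether the exponent must be quadratic in $k$, and whether the signed version is fixed-parameter tractable as well. We answer both. Our algorithm takes $k^{O(k)}\cdot n$ time with or without inversions, and it needs only $O(k)$ words of working memory. The running time is polynomial for $k=O(\log n/\log\log n)$, compared with $k=O(\sqrt{\log n/\log\log n})$ before.

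The algorithm has two further applications; see Table~\ref{tab}. The first is to the language $\PAL^k$ of concatenations of exactly $k$ non-empty palindromes, where previous algorithms achieve linear time or small space, but not both. The second is to the block-interchange distance between strings, for which we know of no earlier fixed-parameter algorithm. We do not know whether the factor $k^{O(k)}$ can be lowered to $2^{O(k)}$.

\begin{table}[htbp]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
Problem & Time & Space (words) & Reference\\
\hline\hline
MCSP & $k^{21k^2}\poly(n)$ & & \cite{BK14}\\
MCSP, also with inversions & $k^{O(k)}\cdot n$ & $O(k)$ & Theorem~\ref{thm:mcsp}\\
\hline
$\PAL^k$ & $O(n)$ & $O(n)$ & \cite{RS20}\\
$\PAL^k$ & $O(6^{k^2}n\log^k n)$ & $O(6^{k^2}\log^k n)$ & \cite{BES25}\\
$\PAL^k$ & $k^{O(k)}\cdot n$ & $O(k)$ & Theorem~\ref{thm:pal}\\
\hline
Block-interchange distance $\le k$ & $k^{O(k)}\cdot n$ & $O(k)$ & Theorem~\ref{thm:bi}\\
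\hline
\end{tabular}
\caption{Previous and new bounds. The space does not include the input.}\label{tab}
\end{table}

\paragraph*{Our approach.}
We start from the filter that Bathie, Kociumaka, and Starikovskaya~\cite{BKS23} use to find prefixes close to palindromes or squares in small space. They consider geometrically spaced lengths. At each length, a match forces an occurrence of one fixed fragment of comparable length, possibly reversed. Either the fragment has few occurrences, or the surrounding text is periodic and the occurrences can be kept implicitly until one of them is needed.

We apply this filter to the blocks of a common partition, from the longest to the shortest. In~\cite{BKS23}, the fixed fragment is a prefix, whereas we have to find out where to take it from. Our main lemma shows that, once the long blocks have been filtered, every cut of a suitably chosen optimal partition can be located up to an error proportional to the next length to be considered. Finding a block of length about $\lambda$ then takes $\poly(k)\cdot\lambda$ time, and these costs form a convergent series.

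\subsection{Related work}
\textbf{Parameterised algorithms for MCSP.} The first algorithms combined $k$ with a second parameter, such as the repetitiveness of the input~\cite{Dam08} or the maximum number of occurrences of a character~\cite{JZZZ12,BFKR13}; see also the survey~\cite{BHKN14}. The algorithm of~\cite{BK14} is the closest to ours. It also discovers blocks in order of decreasing length, and it shrinks windows around the unknown cuts by reasoning about cycles in an auxiliary graph and about periodic pieces. We keep this plan, but we locate all cuts at once from a system of flow equations, in such a way that the whole search makes only $O(k)$ guesses, each among $\poly(k)$ options, apart from guessing lengths. Our forest argument is modelled on basic solutions in network flows, and the exchange in Lemma~\ref{lem:cycle} is akin to a step of Rauzy induction for interval exchanges~\cite{Rau79}.

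\noindent\textbf{Concatenations of palindromes.} The study of these languages goes back to Knuth, Morris, and Pratt~\cite{KMP77}. Galil and Seiferas~\cite{GS78} recognised $\PAL^k$ in linear time for $k\le 4$. For general $k$, linear-space algorithms take $O(kn)$ time~\cite{KRS15} and $O(n)$ time~\cite{RS20}. Bathie, Ellert, and Starikovskaya~\cite{BES25} gave the small-space algorithm listed in Table~\ref{tab}, as well as a variant with $\log^{\lceil k/2\rceil}n$ in place of $\log^k n$ for finding the smallest feasible $k$. Their algorithm represents all prefixes in $\PAL^k$, and they prove that this requires $\Omega(k^{-k}\log^k n)$ space. We only decide membership of the whole string, so this lower bound does not apply.

\section{Preliminaries}
We write $[i\dd j]$ and $(i\dd j]$ for intervals of integers, and $S(i\dd j]=S[i+1]\cdots S[j]$ for a fragment of a string $S$. A \emph{cut} of $S$ is an integer $i\in[0\dd|S|]$, regarded as the place between $S[i]$ and $S[i+1]$. A positive integer $p$ is a \emph{period} of a string, or of a two-sided infinite sequence, if any two of its characters at distance $p$ are equal. The least period is denoted by $\per(\cdot)$. The lemma of Fine and Wilf~\cite{FW65} states that a string of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$. We use two standard consequences.

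\begin{fact}\label{fact:fw}
\begin{enumerate}
\item[(a)] Let $U$ be a two-sided sequence with $\per(U)=\rho$. If a fragment of $U$ of length at least $p+\rho$ has period $p$, then $\rho$ divides $p$.
\item[(b)] If $B$ has at least three occurrences in a string of length at most $2|B|$, then they form an arithmetic progression with difference $\per(B)\le|B|/2$, and their union has period $\per(B)$.
\end{enumerate}
\end{fact}

\subsection{Common partitions}
A \emph{shape} of size $k$ consists of a permutation $\pi$ of $[1\dd k]$ and a set of \emph{inverted} indices. A \emph{partition} $\Pp$ of this shape consists of cuts $0=x_0<\dots<x_k=n$ of $X$ and $0=y_0<\dots<y_k=n$ of $Y$ with the following property. For each \emph{block} $i\in[1\dd k]$, its \emph{$X$-copy} $X(x_{i-1}\dd x_i]$ equals its \emph{$Y$-copy} $Y(y_{\pi(i)-1}\dd y_{\pi(i)}]$, or the inverse of the $Y$-copy if $i$ is inverted. The cuts $x_0,x_k,y_0,y_k$ are \emph{outer}, and the others are \emph{inner}.

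For a block $i$, we put $Z=\inv{Y}$ if $i$ is inverted and $Z=Y$ otherwise. The \emph{coordinates} of the block are $a=x_{i-1}$, $b=x_i$, and
\[(a',b')=\begin{cases}(y_{\pi(i)-1},\,y_{\pi(i)})&\text{if }Z=Y,\\ (n-y_{\pi(i)},\,n-y_{\pi(i)-1})&\text{if }Z=\inv{Y}.\end{cases}\]
Thus each coordinate corresponds to a cut. The quadruple $(a,b,a',b')$ is a \emph{match}, meaning that $a<b$ and $X(a\dd b]=Z(a'\dd b']$. Its \emph{length} is $b-a$ and its \emph{offset} is $a'-a$.

The \emph{potential} of $\Pp$ is $\Phi(\Pp)=\sum_{i=1}^k(k+1)^{-(x_i-x_{i-1})}$. It is a strictly convex function of the block lengths, and we use it only in the analysis.

\subsection{Model of computation}
We work in the word RAM with read-only random access to the input, which is not counted in the space. Space is measured in words of $O(\log n)$ bits. Characters can be compared and inverted in constant time, so we also have random access to $\inv{Y}$. We need two operations on strings. We extend a match or a period by comparing characters one by one, and we list the occurrences of one fragment in another in linear time and constant space~\cite{GS83}. In bounds such as $k^{O(k)}$, we assume $k\ge2$.

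\section{Warm-up: Filtering the candidates for one block}
In this section, we show that all matches with a given approximate length and approximate location can be covered by constantly many families, each described in $O(1)$ words.

\begin{definition}\label{def:family}
A \emph{family} is a tuple of integers $(\alpha,\mu,\beta,\alpha',\beta',\delta,\rho)$ with $0\le\alpha\le\mu<\beta\le n$ and $0\le\alpha'<\beta'\le n$, of one of two kinds.
\begin{itemize}
\item \emph{Rigid:} $\rho=0$, $\alpha'=\alpha+\delta$, $\beta'=\beta+\delta$, and $X(\alpha\dd\beta]=Z(\alpha'\dd\beta']$.
\item \emph{Periodic:} there is a two-sided sequence $U$ with $\per(U)=\rho$ such that $X[t]=U[t]$ for $t\in(\alpha\dd\beta]$ and $Z[t]=U[t-\delta]$ for $t\in(\alpha'\dd\beta']$.
\end{itemize}
Its \emph{members} are the quadruples $(a,b,a',b')$ satisfying
\begin{equation}\label{eq:member}
\alpha\le a\le\mu<b\le\beta,\qquad a',b'\in[\alpha'\dd\beta'],\qquad a'-a=b'-b\in\delta+\rho\ZZ.
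\end{equation}
The \emph{landmarks} of $a$ and $b$ are $\alpha,\mu,\beta$, and the landmarks of $a'$ and $b'$ are $\alpha',\beta'$.
\end{definition}

Every member of a family is a match. A periodic family lets us postpone the choice of the offset, which we can make later without looking at the strings.

\begin{observation}\label{obs:fix}
Consider a periodic family and $\delta^*\in\delta+\rho\ZZ$. If some members have offset $\delta^*$, then they are the members of the rigid family with offset $\delta^*$ that has the same $\mu$ and has $\max\{\alpha,\alpha'-\delta^*\}$ and $\min\{\beta,\beta'-\delta^*\}$ in place of $\alpha$ and $\beta$.
\end{observation}

\begin{lemma}\label{lem:filter}
Let $\lambda\ge1$, $u$, and $u'$ be integers, and let $m=\lceil\lambda/2\rceil$. In $O(\lambda)$ time and $O(1)$ space, we can compute $O(1)$ families, each with $\rho\le\lambda$, such that every match with
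\[\lambda\le b-a<2\lambda,\qquad a\in(u-m\dd u],\qquad a'\in(u'-m\dd u']\]
is a member of one of them.
\end{lemma}
\begin{proof}
Call such matches \emph{relevant}. They lie within the \emph{zones} $X(u-m\dd u+2\lambda]$ and $Z(u'-m\dd u'+2\lambda]$; here and below, fragments of the zones are clipped to the strings. A relevant match has $b\ge u-m+1+\lambda\ge u+m$, so it contains $B=X(u\dd u+m]$. If $B$ does not fit in $X$, we output nothing.

If a relevant match has offset $\delta$, then $Z(u+\delta\dd u+\delta+m]=B$ and $u+\delta\in(u'-m\dd u'+m]$. This occurrence lies in $Z(u'-m\dd u'+m]$ or in $Z(u'\dd u'+2m]$. We find the occurrences of $B$ in these two fragments and treat each fragment separately.

By \emph{trying} an occurrence with offset $\delta$, we mean extending the equality $X(u\dd u+m]=Z(u+\delta\dd u+\delta+m]$ in both directions as far as possible within the zones, and outputting the resulting rigid family with $\mu=u$. This family contains all relevant matches with offset $\delta$. If there are at most two occurrences, we try each of them.

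Otherwise, Fact~\ref{fact:fw}(b) applies. Let $\rho=\per(B)$, and let $U$ be the sequence with period $\rho$ that agrees with $X$ on $(u\dd u+m]$. The offsets $\delta$ of the occurrences are congruent modulo $\rho$, and $Z[t]=U[t-\delta]$ holds on the union of the occurrences. Within the zones, extend $(u\dd u+m]$ to a maximal interval $(\alpha\dd\beta]$ on which $X[t]=U[t]$, and extend the union to a maximal interval $(\alpha'\dd\beta']$ on which $Z[t]=U[t-\delta]$. We output the resulting periodic family with $\mu=u$. We also try the offsets $\alpha'-\alpha$ and $\beta'-\beta$, provided that they belong to occurrences.

Consider a relevant match whose offset $\delta$ belongs to one of these occurrences. If $a<\alpha$, then $X[\alpha]\ne U[\alpha]$. The match copies this disagreement, and the agreement on $(\alpha\dd u+m]$, to $Z$. Hence $\alpha'=\alpha+\delta$, and we have tried $\delta$. Symmetrically, $b>\beta$ implies $\beta'=\beta+\delta$. In the remaining case, $X$ agrees with $U$ on $(a\dd b]$. Then $Z[t]=U[t-\delta]$ on $(a'\dd b']$, so $(a'\dd b']\subseteq(\alpha'\dd\beta']$ and the match is a member of the periodic family.
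\end{proof}

\section{A deterministic read-only algorithm for MCSP}
\begin{theorem}\label{thm:mcsp}
There is a deterministic read-only algorithm that solves MCSP, with or without inversions, in $k^{O(k)}\cdot n$ time and $O(k)$ space.
\end{theorem}

We will try every shape, so let us fix one, of size $k$. Section~\ref{sec:structure} shows how partial knowledge of the blocks determines the approximate positions of all cuts. Section~\ref{sec:alg} turns this into a search procedure.

\subsection{Structure of optimal partitions}\label{sec:structure}
A \emph{state} assigns a family to some of the blocks. We call a block \emph{rigid} or \emph{periodic} according to its family, and \emph{blank} if it has none. The state \emph{describes} a partition $\Pp$ if each non-blank block of $\Pp$ is a member of its family.

Suppose that this is the case and that not all blocks are rigid. The \emph{weight} of a blank block is its length in $\Pp$, the weight of a periodic block is $\rho$, and rigid blocks have weight $0$. Let $w\ge1$ be the largest weight, and put
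\[R=5kw.\]
A cut is \emph{pinned} if it is outer, or if it corresponds to a coordinate of a non-blank block that is within distance $R$ of one of its landmarks. The other cuts are \emph{free}. A coordinate corresponding to a free cut can be moved by up to $R$ without violating the inequalities in~\eqref{eq:member}. Moreover, the $R$ characters on each side of it lie within $X(\alpha\dd\beta]$ or $Z(\alpha'\dd\beta']$.

\paragraph*{The equations.}
The two copies of block $i$ have equal lengths, that is, $b-a-b'+a'=0$. Whether or not $i$ is inverted, the left-hand side equals
\[x_i-x_{i-1}-y_{\pi(i)}+y_{\pi(i)-1}.\]
We group these four terms into one or two equations, according to what the state knows:
\[\begin{array}{lll}
\text{periodic block:}& b-a-b'+a'=0;&\\
\text{rigid block:}& a'-a=\delta,& b-b'=-\delta;\\
\text{blank block:}& b-a\approx0,& a'-b'\approx0.
\end{array}\]
Here, $\approx$ denotes equality up to an additive error of $w$. Each inner cut appears in exactly two equations, once with coefficient $+1$ and once with coefficient $-1$. These equations belong to the two blocks whose copies meet at the cut.

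Let $\Gamma$ be the multigraph whose nodes are the equations and whose edges are the inner cuts. Nodes inherit the type of their block. A rigid node involves one cut of $X$ and one cut of $Y$, at corresponding ends of the two copies. A blank node involves the two ends of a single copy; we call it an \emph{$X$-node} or a \emph{$Y$-node} accordingly. Two parallel edges count as a cycle.

\begin{lemma}\label{lem:locate}
Suppose that the free cuts form a forest in $\Gamma$. Given the state, the set of pinned cuts, and a landmark witnessing each pinned inner cut, we can estimate every cut up to an additive error of $12k^2w$, in $\poly(k)$ time and $O(k)$ space.
\end{lemma}
\begin{proof}
Outer cuts are known, and pinned inner cuts are known up to an error of $R$. For a free cut $e$, remove $e$ from the forest, and add up the equations in the tree that contains one endpoint of $e$. All free cuts other than $e$ cancel, $e$ has coefficient $\pm1$, and each pinned cut has coefficient $0$ or $\pm1$. There are fewer than $2k$ inner cuts and at most $2k$ approximate equations, so the sum determines $e$ up to an error of $2kR+2kw\le12k^2w$.
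\end{proof}

We call $\Pp$ \emph{stable} if the free cuts form a forest for every state that describes $\Pp$ and has a non-rigid block. The next lemma shows that a partition that is not stable can be improved.

\begin{lemma}\label{lem:cycle}
If the free cuts contain a cycle $C$ of $\Gamma$, then at least one of the following holds.
\begin{enumerate}
\item[(a)] Some partition of the same shape has a larger potential than $\Pp$.
\item[(b)] The cycle $C$ has no periodic node, and an \emph{exchange}, defined in the proof, turns $\Pp$ into a partition with $k-1$ blocks, or into one with $k$ blocks and a larger potential. If $\Pp$ has no inverted block, then neither does the new partition.
\end{enumerate}
\end{lemma}
\begin{proof}
Orient $C$ arbitrarily. Each cut $e$ of $C$ then separates a copy of the block of its previous node from a copy of the block of its next node. The \emph{reading direction} of $e$ points towards the latter copy if $e$ is a cut of $X$, and towards the former if $e$ is a cut of $Y$. To \emph{push} $e$ by $p\in\ZZ$ means to move it by $p$ in its reading direction.

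Consider, for each block, the length of its $X$-copy minus the length of its $Y$-copy. Pushing $e$ by $p$ adds $p$ to this difference at the previous node and subtracts $p$ at the next node. Thus, if both cuts of $C$ at a node are pushed by $p$, the left-hand side of its equation does not change. At a rigid node, this means that the two coordinates move by the same amount. At a blank node, it means that the copy is translated.

Let $S\in\{X,Y\}$ be the string containing $e$. The \emph{view} from $e$ is given by $V[t]=S[e+t]$ if $e$ reads rightwards, and by $V[t]=\inv{S[e+1-t]}$ if it reads leftwards, for all $t$ for which the character exists. Let $V$ and $V'$ be the views from the cuts just before and just after a node of $C$.
\begin{itemize}
\item At a rigid node, both cuts read into the block or both read away from it. As they are free, $V'[t]=V[t]$ for $t\in(-R\dd R]$.
\item At a blank node whose block has length $\ell\le w$, the two views are shifts of each other: $V'[t]=V[t+\ell]$ at an $X$-node, and $V'[t]=V[t-\ell]$ at a $Y$-node.
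\item At a periodic node, $V(-R\dd R]$ and $V'(-R\dd R]$ are fragments of $U$ or inverses of such fragments.
\end{itemize}
There are at most $2k$ blank nodes, and $R-2kw=3kw$. Hence, if a stretch of $C$ without periodic nodes leads from a view $V$ to a view $V'$, then
\begin{equation}\label{eq:transport}
V'[t]=V[t+\sigma]\qquad\text{for }t\in(-3kw\dd3kw],
\end{equation}
where $\sigma$ is the total length at the $X$-nodes of the stretch minus the total length at its $Y$-nodes. Blank nodes alone cannot form a cycle, as they link consecutive cuts of one string. So every view is connected in this way to a rigid or periodic node, and it is defined on $(-3kw\dd3kw]$.

\medskip\noindent\textbf{Case 1: $C$ has a periodic node, or it has no $X$-node, or it has no $Y$-node.}
We first find an integer $p\in[1\dd kw]$ such that
\begin{enumerate}
\item[(i)] $p$ is a multiple of $\rho$ for every periodic node of $C$, and
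\item[(ii)] the view $V$ from each cut at a blank node of $C$ satisfies $V[t-p]=V[t]=V[t+p]$ for $t\in(-w\dd w]$.
\end{enumerate}

Suppose that $C$ has a periodic node, and let $p\le w$ be its value of $\rho$. The view just after this node has period $p$ on $(-R\dd R]$. By~\eqref{eq:transport}, all views up to the next periodic node have period $p$ on $(-3kw\dd3kw]$. That node has $\rho\le w$, so Fact~\ref{fact:fw}(a) shows that its $\rho$ divides $p$. The view just after it therefore has period $p$ on $(-R\dd R]$ again. Going around $C$ in this way proves (i) and (ii).

Suppose now that $C$ has no periodic node. If it has no blank node either, take $p=1$. Otherwise, its blank nodes all belong to the same string. Going once around $C$ gives~\eqref{eq:transport} with $V'=V$ and $0<|\sigma|\le kw$, for every view $V$. Then $p=|\sigma|$ satisfies (ii).

Push all cuts of $C$ by $p$, or all by $-p$. As $p\le R$, the inequalities in~\eqref{eq:member} remain true. The equations of rigid and periodic nodes are preserved, and so is the congruence in~\eqref{eq:member}, by (i). Hence each non-blank block is still a member of its family. A copy of a blank block is either untouched or translated by $p$, and by (ii) it spells the same string as before. We thus get two distinct partitions of the same shape, and the vector of block lengths of $\Pp$ is the average of theirs. By strict convexity, one of them has a larger potential than $\Pp$, which gives (a).

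\medskip\noindent\textbf{Case 2: $C$ has no periodic node, but it has an $X$-node and a $Y$-node.}
Then some $Y$-node, of a block $j$, is followed on $C$ by an $X$-node, of a block $i$, with only rigid nodes in between. Let $e_1,\dots,e_s$ be the cuts between these two nodes. The cut $e_1$ reads into the $Y$-copy of $j$, the cut $e_s$ reads into the $X$-copy of $i$, and their views agree on $(-R\dd R]$. Let $\ell\le L\le w$ be the lengths of the blocks $i$ and $j$, in sorted order.

The \emph{exchange} pushes only $e_1,\dots,e_s$, each by $\ell$. The rigid blocks remain members of their families. The $X$-copy of $i$ and the $Y$-copy of $j$ each lose $\ell$ characters at one end, and the two lost fragments are equal up to inversion. If $i=j$, this block disappears, and we have a partition with $k-1$ blocks. If $i\ne j$, we cut off the corresponding $\ell$ characters from the $Y$-copy of $i$ and from the $X$-copy of $j$. These two fragments are also equal up to inversion, so we make them the copies of a new block. If $\Pp$ has no inverted block, then $e_1,\dots,e_s$ all read in the same direction, and the two fragments are equal.

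For $i\ne j$, blocks of lengths $\ell$ and $L$ have been replaced by blocks of lengths $\ell$ and $L-\ell$. If $L=\ell$, then $k-1$ blocks remain. Otherwise, there are $k$ blocks, and the decrease from $L$ to $L-\ell$ raises the potential by at least $k(k+1)^{-L}$. The only other lengths that change are those of fewer than $k$ rigid blocks. Each of these had a free cut in $X$, at distance more than $R$ from $\mu$, so it had length more than $R\ge L$. Together, they lower the potential by less than $k(k+1)^{-L}$. This gives (b).
\end{proof}

\subsection{Algorithm}\label{sec:alg}
\begin{proposition}\label{prop:search}
There is a deterministic read-only algorithm that, given $X$, $Y$, and a shape of size $k$, runs in $k^{O(k)}\cdot n$ time and $O(k)$ space, and either outputs a partition of this shape or fails. It does not fail if a stable partition of this shape exists.
\end{proposition}

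The algorithm is a depth-first search over states, starting with all blocks blank. Each step gives a family to a blank block or makes a periodic block rigid, so a branch has at most $2k$ steps.

\paragraph*{Guessing the pinned cuts.}
Lemma~\ref{lem:locate} needs to know which cuts are pinned. Guessing this anew at each step would cost a factor of $2^{\Theta(k^2)}$ overall. Instead, we use the fact that $R$ never grows along the branch that matters, so a coordinate that is too far from a landmark stays too far from it.

A family has ten pairs consisting of a coordinate and one of its landmarks. Whenever we assign a family, we guess a \emph{deadline} in $[0\dd2k]$ for each of these pairs. At step $\tau$, a pair is \emph{active} if $\tau$ does not exceed its deadline. We treat an inner cut as pinned if one of its coordinates belongs to an active pair of a current family, and we use the landmark of that pair as the witness.

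\paragraph*{One step.}
Suppose that some block is not rigid. We branch over a \emph{scale} $\lambda$, which is a power of two that exceeds neither $n$ nor the scale of the previous step, and over a non-rigid block $i$. If the cuts treated as free contain a cycle, we abandon the branch. Otherwise, we run the procedure of Lemma~\ref{lem:locate} to get estimates $\hat a$ and $\hat a'$ of the coordinates $a$ and $a'$ of block $i$.
\begin{itemize}
\item If $i$ is blank, let $m=\lceil\lambda/2\rceil$. We branch over all multiples $u,u'$ of $m$ with $|u-\hat a|\le25k^2\lambda$ and $|u'-\hat a'|\le25k^2\lambda$, and over the families that Lemma~\ref{lem:filter} returns for $(\lambda,u,u')$.
\item If $i$ is periodic, we require $\lambda\le\rho<2\lambda$. We branch over all $\delta^*\in\delta+\rho\ZZ$ within distance $48k^2\lambda$ of $\hat a'-\hat a$, and we take the rigid family of Observation~\ref{obs:fix}, if it exists.
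\end{itemize}
In both cases, we assign the family to $i$, branch over its deadlines, and recurse.

\paragraph*{All blocks are rigid.}
Now every equation is exact and involves two cuts. In each connected component of $\Gamma$, we express all cuts in the form $\pm z+c$ for one unknown $z$ and known constants $c$. The values of the outer cuts, the equation closing the cycle (if any), and the inequalities in~\eqref{eq:member} restrict $z$ to an interval. If all these intervals are non-empty, we pick an integer from each, output the resulting cuts, and stop. Each block is then a member of its family, and hence a match, so the output is a partition. Conversely, this test succeeds whenever the state describes some partition.

\paragraph*{Correctness.}
Let $\Pp$ be a stable partition. We first define a sequence of states describing $\Pp$, without reference to estimates or deadlines. At step $\tau$, choose a block $i$ of maximum weight $w_\tau$, and let $\lambda$ be the power of two with $\lambda\le w_\tau<2\lambda$. If $i$ is blank, let $u$ and $u'$ be the multiples of $m$ with $a\in(u-m\dd u]$ and $a'\in(u'-m\dd u']$, and assign to $i$ the first family returned by Lemma~\ref{lem:filter} that contains it. If $i$ is periodic, apply Observation~\ref{obs:fix} with $\delta^*=a'-a$. The new weight of $i$ is at most $\lambda\le w_\tau$, so neither $w_\tau$ nor the scale ever increases.

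Give each pair of a coordinate and a landmark the following deadline: the last step $\tau$ at which their distance is at most $5kw_\tau$, or $0$ if there is no such step. Since $w_\tau$ is non-increasing, a pair is active exactly when this distance is at most the current value of $R$. So the algorithm treats precisely the pinned cuts as pinned, with valid witnesses. As $\Pp$ is stable, the free cuts form a forest, and Lemma~\ref{lem:locate} gives estimates with error at most $12k^2w_\tau<24k^2\lambda$. The required values of $(u,u')$ or $\delta^*$ are therefore among those that the algorithm tries. Hence our sequence is a branch of the search, and the test at its end succeeds.

\paragraph*{Complexity.}
For a given search node and scale $\lambda$, there are at most $k$ blocks, $O(k^4)$ families per block, and $(2k+1)^{10}$ choices of deadlines per family. So there is $K=\poly(k)$ such that the node has at most $K$ children with scale $\lambda$, and generating them takes at most $K\lambda$ time. The final test takes at most $K$ time.

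Let $H=\lfloor\log_2n\rfloor$, and write $\lambda=2^{H-h}\le n/2^h$. A node at depth $\tau$ considers this scale only if its own $\tau$ scales form a non-increasing sequence of powers of two between $2^{H}$ and $2^{H-h}$. There are $\binom{h+\tau}{\tau}$ such sequences, and thus at most $K^\tau\binom{h+\tau}{\tau}$ such nodes. Since $\sum_{h\ge0}\binom{h+\tau}{\tau}2^{-h}=2^{\tau+1}$, the total time is of order
\[\sum_{\tau=0}^{2k}\sum_{h=0}^{H}K^\tau\binom{h+\tau}{\tau}\cdot\frac{Kn}{2^h}\;\le\;n\sum_{\tau=0}^{2k}(2K)^{\tau+1}\;=\;k^{O(k)}\cdot n.\]

Each level of the recursion stores $O(1)$ words: its loop counters, two estimates, the output of one call to Lemma~\ref{lem:filter}, and the entry of the state that it has replaced. The state and the scratch space for Lemma~\ref{lem:locate} take $O(k)$ words and are shared by all levels. This proves Proposition~\ref{prop:search}.

\paragraph*{Summary.}
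To prove Theorem~\ref{thm:mcsp}, we apply Proposition~\ref{prop:search} to all shapes of sizes $1,\dots,k$ in this order, skipping those with inverted blocks if inversions are not allowed. There are at most $k\cdot k!\cdot2^k$ shapes, and they can be enumerated in $O(k)$ space. If the instance has a solution, choose one with the fewest blocks and, subject to that, with the largest potential. Both outcomes of Lemma~\ref{lem:cycle} would contradict this choice. The chosen solution is thus stable, so the algorithm finds a partition, and the first one found has the minimum number of blocks. \qed

\section{Palindromes and block interchanges}
Proposition~\ref{prop:search} applies to any class of shapes in which a stable partition exists whenever some partition does. We give two such classes.

\subsection{Concatenations of $k$ palindromes}
\begin{theorem}\label{thm:pal}
There is a deterministic read-only algorithm that decides whether a string $T$ of length $n$ belongs to $\PAL^k$, and if so outputs a factorisation, in $k^{O(k)}\cdot n$ time and $O(k)$ space.
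\end{theorem}
\begin{proof}
Let $X=Y=T$, and let the involution be the identity. Consider the shape in which $\pi$ is the identity and all $k$ blocks are inverted. A partition of this shape has $x_i=y_i$ for all $i$, so it is the same as a factorisation of $T$ into $k$ non-empty palindromes. By Proposition~\ref{prop:search}, it suffices to show that a partition of this shape with the largest potential is stable.

Each rigid or blank node of block $i$ involves one cut with index $i-1$ and one cut with index $i$, and an inner cut with index $i$ leads to a node of block $i+1$. On a cycle of $\Gamma$, a node with the largest block index $i$ must use two cuts with index $i-1$, so it is periodic. This rules out outcome (b) of Lemma~\ref{lem:cycle}, and the choice of the partition rules out outcome (a).
\end{proof}

By trying $k=1,2,\dots$, we obtain the palindromic length $\ell$ of $T$, that is, the least $k$ with $T\in\PAL^k$, in $\ell^{O(\ell)}\cdot n$ time and $O(\ell)$ space.

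\subsection{Block-interchange distance}
A \emph{block interchange} swaps two non-overlapping fragments of a string, which may have different lengths. The \emph{block-interchange distance} between $X$ and $Y$ is the least number of these operations that transform $X$ into $Y$.

\begin{theorem}\label{thm:bi}
There is a deterministic read-only algorithm that decides whether two strings of length $n$ are at block-interchange distance at most $r$ in $r^{O(r)}\cdot n$ time and $O(r)$ space.
\end{theorem}

In this subsection, no block is inverted. For a shape $\pi$ of size $k$, let $\bi(\pi)$ be the least number of interchanges that turn the order of the blocks in $X$ into their order in $Y$. The \emph{breakpoint graph} of $\pi$ has vertices $i^L$ and $i^R$ for the two ends of each block $i$, and two sentinels placed before and after all blocks. Each cut of $X$, inner or outer, gives an \emph{$X$-edge} joining the vertices on its two sides, and $Y$-edges are defined likewise. The graph is a disjoint union of alternating cycles.

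\begin{fact}[Christie~\cite{Chr96}]\label{fact:christie}
If the breakpoint graph has $c$ cycles, then $\bi(\pi)=(k+1-c)/2$.
\end{fact}

\begin{lemma}\label{lem:bi}
The exchange of Lemma~\ref{lem:cycle} does not increase $\bi$.
\end{lemma}
\begin{proof}
Deleting a block from both orders does not increase $\bi$, because each interchange remains an interchange or becomes trivial. This settles the case $i=j$.

Let $i\ne j$. The value $\bi$ is unchanged if we swap $X$ and $Y$ or reverse both. We may therefore assume that $i$ is not longer than $j$ and that the pushed cuts read rightwards. Give the name $i$ to the new block, and keep the name $j$ for the rest of block $j$. If this rest is empty, we delete it at the end. The exchange then keeps the order in $Y$, and in $X$ it moves $i$ to just before $j$. We may assume that $i$ was not already there.

Three $X$-edges $\{p,i^L\}$, $\{i^R,q\}$, $\{v,j^L\}$ are replaced by $\{p,q\}$, $\{v,i^L\}$, $\{i^R,j^L\}$. The last pushed cut is $\{p,i^L\}$, and the other pushed cuts form an alternating path $P$ from $j^L$ to $p$. The $X$-edges of $P$ join ends of rigid blocks, so they are not replaced. Before the exchange, the three edges and $P$ form the path $v,j^L,\dots,p,i^L$ and the edge $\{i^R,q\}$. Afterwards, they form the edge $\{v,i^L\}$ and the path $i^R,j^L,\dots,p,q$. In both graphs, $v$ is linked to $i^L$ and $i^R$ is linked to $q$, and all other edges are the same. The number of cycles is thus unchanged, and Fact~\ref{fact:christie} completes the proof.
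\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bi}]
A sequence of $r$ interchanges makes at most $4r$ cuts, and the pieces of $X$ between these cuts are moved intact. Hence the distance is at most $r$ if and only if there is a partition with at most $4r+1$ blocks whose shape satisfies $\bi(\pi)\le r$. Among such partitions, choose one with the fewest blocks and, subject to that, with the largest potential. It is stable by Lemmas~\ref{lem:cycle} and~\ref{lem:bi}. It therefore suffices to apply Proposition~\ref{prop:search} to every shape $\pi$ of size at most $4r+1$ with $\bi(\pi)\le r$, a condition that we test using Fact~\ref{fact:christie}.
\end{proof}

\end{document}
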